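# Adaptivity Gaps for Evaluating Monotone DNF and Read-Once Formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose a machine is built from $n$ components that fail independently with known probabilities. We want to learn whether it works by testing as few components as possible in expectation. This is the stochastic Boolean function evaluation problem with unit costs. Its *adaptivity gap* measures how much is lost by fixing the order of the tests in advance.

Hellerstein, Kletenik, Liu and Witter [HKLW22] proved that the gap is $\Omega(n/\log n)$ for DNF formulas and asked for a matching bound for monotone DNFs. They also conjectured that read-once formulas have a nearly linear gap under the uniform distribution. We resolve both questions. For monotone DNFs the gap is $\Theta(n/\log n)$, and for read-once formulas under the uniform distribution it is $\Omega(n/\log^2 n)$.

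We also determine the gap for read-once formulas of every fixed depth $h\ge2$. It is $\Theta(n^{1-1/h})$ over all product distributions and $\Theta\big(n^{1-1/(h-1)}(\log n)^{1/(h-1)}\big)$ under the uniform distribution. The upper bounds rest on a comparison with no loss in probability: any $T$ adaptive tests can be replaced by $2T^h$ fixed tests.

## 1 Introduction

A technician must decide whether a machine works. Each component works independently with a known probability, and a known Boolean function $f$ says which sets of working components suffice. The technician tests components one at a time and stops when the results determine the value of $f$. Minimizing the expected number of tests is the unit-cost case of *stochastic Boolean function evaluation* (SBFE) [Ünl04, DHK14].

Two kinds of functions are especially natural here. A machine specified by its minimal working sets is a *monotone DNF*. A machine assembled by series and parallel composition is a *read-once formula*, also called an AND–OR tree.

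An *adaptive* strategy chooses each test after seeing the earlier results, and may need exponential space to describe. A *non-adaptive* strategy is a fixed checklist, followed until the answer is known. The largest ratio between their optimal expected costs is the *adaptivity gap*, a notion due to Dean, Goemans and Vondrák [DGV04].

Hellerstein et al. [HKLW22] studied this gap for classes of formulas. With unit costs they proved the following bounds.

- For DNFs the gap is $\Omega(n/\log n)$, even under the uniform distribution. The example is not monotone.
- For read-once formulas it is at least $n^{1-O(\epsilon)}$, up to a factor depending on $\epsilon$, when each variable is true with probability $(1+\epsilon)/2$.
- For read-once DNFs it is $\Omega(\sqrt n)$ in general and $\Theta(\log n)$ under the uniform distribution.

Their concluding section poses two problems about the gap:

> *Do monotone DNFs have as large a gap as general DNFs? Do read-once formulas keep a nearly linear gap under the uniform distribution?*

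They conjectured a positive answer to the second question. We show that both answers are positive.

### 1.1 Overview of Results

All tests have unit cost, and logarithms are to base $2$. In §3 we show that monotonicity does not reduce the order of the gap.

**Theorem 1.1.** *The adaptivity gap for monotone DNFs is $\Theta(n/\log n)$. The lower bound holds under the uniform distribution, for formulas with $n^{1+o(1)}$ terms.*

In §4 we determine the gap for read-once formulas of each fixed depth.

**Theorem 1.2.** *Fix $h\ge2$. The adaptivity gap for read-once formulas of depth at most $h$ is*

1. $\Theta(n^{1-1/h})$ *over all product distributions, and*
2. $\Theta\big(n^{1-1/(h-1)}(\log n)^{1/(h-1)}\big)$ *under the uniform distribution.*

*The constants in the upper bounds do not depend on $h$.*

For $h=2$, the first part shows that the $\Omega(\sqrt n)$ bound of [HKLW22] is tight, and the second part recovers their $\Theta(\log n)$ bound. In §5 we prove their conjecture, with only a polylogarithmic loss from linear.

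**Theorem 1.3.** *The adaptivity gap for read-once formulas under the uniform distribution is $\Omega(n/\log^2 n)$.*

No class of functions has a gap above $O(n/\log n)$ (Lemma 3.1). Theorem 1.3 is therefore within a factor $O(\log n)$ of optimal. We do not close this last factor.

### 1.2 Techniques and Challenges

**Monotone DNFs.** In the usual address function, $k\approx\log n$ address bits point to one data bit. An adaptive strategy follows the pointer, while a checklist has to guess it. Wegener's monotone address function [Weg85] consults a data bit only when exactly half of the address bits are true. This happens with probability $\Theta(1/\sqrt k)$, which costs a factor $\sqrt{\log n}$ in the gap.

To recover this factor, we need the data to matter on about $\sqrt k$ layers of the address cube. Monotonicity then makes many addresses usable at once, and this redundancy helps the checklist. We counter it by letting each address point to a *block* of data bits, a quarter of which must be true. The blocks overlap and form a sampler (see [Zuc97]), so a small set of variables contains a quarter of very few blocks.

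**Read-once formulas.** Optimal strategies may interleave tests from different subformulas [GHJM06], so we cannot assume that children are evaluated one at a time. We instead compare with a stronger strategy, which may use its full budget inside every child it touches. We then follow a potential one test at a time. This form of induction against a strengthened strategy was used for stochastic probing by Bradac, Singla and Zuzic [BSZ19]. Here it loses nothing, and it shows that each gate needs only $T$ of its children to compete with $T$ adaptive tests.

The lower bounds for fixed depth iterate the read-once DNF examples of [HKLW22]. For Theorem 1.3 we use their binary tree with variables on the edges. Under the uniform distribution this tree is critical, and a checklist benefits because the surviving leaves come in large groups. We attach a short conjunction to each leaf, which thins these groups and changes the probability of survival by only a constant factor.

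### 1.3 Further Related Work

The gap is constant for symmetric functions and for linear threshold functions [GGHK18, GGN22]. Greiner et al. [GHJM06] study optimal adaptive strategies for AND–OR trees. Happach, Hellerstein and Lidbetter [HHL22] approximate the best non-adaptive strategy for them. Recent work treats correlated variables [GMS26] and the identification of minimum spanning trees [DHKS26].

## 2 The Evaluation Model

An instance consists of a nonconstant function $f:\{0,1\}^n\to\{0,1\}$ and probabilities $p_1,\dots,p_n\in(0,1)$. The bits of the input $x$ are independent, with $\Pr[x_i=1]=p_i$. Under the *uniform distribution*, every $p_i$ equals $1/2$.

**Definition 2.1 (Forcing).** A set $S$ of variables *forces $f$ to $b$* at $x$ if $f(x')=b$ for every $x'$ that agrees with $x$ on $S$. It *forces $f$* if it forces $f$ to $0$ or to $1$.

**Definition 2.2 (Strategies).** An *adaptive strategy* is a decision tree in which the variables tested on each root-leaf path force $f$. We fix a tree that minimizes the expected number of tests, write $\tau\ge1$ for its random number of tests, and set $\mathsf{adap}=\mathbb E[\tau]$.

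A *non-adaptive strategy* is an ordering of the variables. Its cost is the length of the shortest prefix that forces $f$. The least expected cost of an ordering is denoted $\mathsf{na}$.

**Definition 2.3 (Adaptivity gap).** The *adaptivity gap* of a class is the supremum of $\mathsf{na}/\mathsf{adap}$ over its instances with at most $n$ variables.

In each of our constructions, consecutive instances differ in size by at most a constant factor (for fixed $h$). The lower bounds therefore hold for all large $n$. They all use the following observation.

**Fact 2.4.** *If every set of at most $s$ variables fails to force $f$ with probability at least $\gamma$, then $\mathsf{na}\ge\gamma s$.*

Indeed, if the first $\lfloor s\rfloor$ variables of an ordering fail to force $f$, its cost exceeds $s$.

A *read-once formula* is a rooted tree whose internal nodes are AND and OR gates of arbitrary fan-in and whose leaves are distinct variables. We lose no generality by omitting negations, since they can be pushed to the leaves and absorbed into the $p_i$. The *depth* is the largest number of gates on a root-leaf path.

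Different children of a gate use disjoint variables. Hence an OR gate is forced to $1$ exactly when some child is, and it is forced to $0$ exactly when all its children are. The dual statements hold for AND gates.

## 3 Adaptivity Gaps for Monotone DNFs

We prove the upper bound of Theorem 1.1 in §3.1 and the lower bound in §3.2.

### 3.1 Upper Bound of $O(n/\log n)$

This is a standard truncation argument, and it applies to every function.

**Lemma 3.1.** *Every instance with $n\ge2$ satisfies $\mathsf{na}\le(\sqrt n+2n/\log n)\cdot\mathsf{adap}$.*

*Proof.* Let $T=\lfloor\frac12\log n\rfloor$. The first $T$ levels of the optimal tree contain fewer than $2^T\le\sqrt n$ variables. Test these first and then test the rest. The first group forces $f$ whenever $\tau\le T$. By Markov's inequality,
$$\mathsf{na}\le\sqrt n+n\Pr[\tau\ge T+1]\le\sqrt n+\frac{2n}{\log n}\,\mathsf{adap}.$$
The claim follows because $\mathsf{adap}\ge1$. ∎

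### 3.2 Lower Bound of $\Omega(n/\log n)$

Let $k$ be a large even integer, and put
$$w=\lceil\sqrt k\rceil,\qquad R=(k+1)^w,\qquad N=\lfloor 2^k/R^2\rfloor,\qquad K=4\lceil4\log R\rceil .$$
Both $\log R$ and $K$ are $O(\sqrt k\log k)=o(k)$. An *address* is a set $A\subseteq[k]$ of size $k/2$. We first assign a block of data positions to each address.

**Lemma 3.2.** *There are sets $B_A\subseteq[N]$ of size $K$, one for each address $A$, with the following property. For every $S\subseteq[N]$ with $|S|\le N/256$, fewer than $N$ addresses satisfy $|B_A\cap S|\ge K/4$.*

*Proof.* Choose the blocks independently and uniformly among the $K$-subsets of $[N]$. For fixed $S$ and $A$,
$$\Pr\big[|B_A\cap S|\ge K/4\big]\le\binom{K}{K/4}\Big(\frac{|S|}{N}\Big)^{K/4}\le2^K\cdot2^{-2K}=2^{-K}.$$
The number of addresses is $M\le2^k\le2NR^2$. Take a union bound over $S$ and over all sets of $N$ addresses. Since $2^K\ge R^{16}$, the property fails with probability at most
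$$2^N\binom MN2^{-KN}\le\Big(\frac{2eM}{N}\,2^{-K}\Big)^N\le\big(4eR^{-14}\big)^N<1. \qquad ∎$$

**Example.** There are $k$ address variables $y_1,\dots,y_k$ and $N$ data variables $z_1,\dots,z_N$, all uniform. Let $Y=\{i:y_i=1\}$, and call an address $A$ *usable* if $A\subseteq Y$. A block is *true* if at least $K/4$ of its data variables equal $1$. Define $f=1$ if and only if

- $|Y|>k/2+w$, or
- some usable address has a true block.

This is a monotone DNF. A term consists either of $k/2+w+1$ address variables, or of an address $A$ together with $K/4$ variables of $B_A$. The number of variables is $n=k+N=2^{k-o(k)}$. The number of terms is at most $2^k+2^{k+K}=n^{1+o(1)}$.

**Analysis.** Let $W$ be the event $k/2\le|Y|\le k/2+w$. By symmetry and Chebyshev's inequality,
$$\Pr[W]\ge\frac12-\frac12\cdot\frac{k/4}{w^2}\ge\frac38. \tag{1}$$
On $W$ there is at least one usable address, and there are at most $k^w\le R$ of them. By Hoeffding's inequality, each fixed block satisfies
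$$\Pr[\text{the block is not true}]\le e^{-K/8}\le1/R. \tag{2}$$

The adaptive strategy first tests all address variables, which force $f$ unless $W$ occurs. On $W$, it tests the block of one usable address and stops if that block is true. Otherwise it tests the blocks of all usable addresses. By (2),
$$\mathsf{adap}\le k+K+\frac1R\cdot RK=O(\log n).$$

Now fix any set $S$ of at most $N/256$ variables. Call an address $A$ *covered* if $S$ contains at least $K/4$ variables of $B_A$. By Lemma 3.2, fewer than $N$ addresses are covered. Each address is contained in at most $(k+1)^w=R$ sets of size at most $k/2+w$. Hence
$$\Pr[W\text{ occurs and some usable address is covered}]\le NR\,2^{-k}\le1/R. \tag{3}$$
Moreover, (2) gives $\Pr[W\text{ occurs and }f=0]\le1/R$. Together with (1) and (3), this shows that with probability at least $3/8-2/R\ge1/4$ all of the following hold: $W$ occurs, $f(x)=1$, and no usable address is covered.

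For such an input, set every data variable outside $S$ to $0$. No usable address then has a true block, so the value of $f$ becomes $0$. Thus $S$ does not force $f$. Fact 2.4 gives $\mathsf{na}\ge N/1024=\Omega(n)$, which completes the proof of Theorem 1.1. ∎

## 4 Adaptivity Gaps for Read-Once Formulas of Fixed Depth

In §4.1 we replace a bounded number of adaptive tests by a fixed set of tests. In §4.2 we deduce the upper bounds of Theorem 1.2, and in §4.3 we give matching examples.

### 4.1 Replacing $T$ Adaptive Tests by a Fixed Set

Fix a value $b\in\{0,1\}$ and an integer $T\ge1$. For a subformula $g$, let $a(g)$ be the largest probability with which a decision tree of depth at most $T$ on the variables of $g$ forces $g$ to $b$.

Call a gate *easy* if forcing one child to $b$ forces the gate to $b$. These are the OR gates when $b=1$ and the AND gates when $b=0$. Call the other gates *hard*.

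**Lemma 4.1.** *Let the gate $g$ have children $g_1,\dots,g_m$, ordered so that $a(g_1)\ge\dots\ge a(g_m)$.*

1. *If $g$ is easy, then $a(g)\le1-\prod_{i\le\min(m,T)}(1-a(g_i))$.*
2. *If $g$ is hard, then $a(g)\le\prod_{i\le m}a(g_i)$. Moreover, $a(g)=0$ when $m>T$.*

*Proof.* Fix a decision tree of depth at most $T$ and one of its nodes. Let $t_i$ be the number of tests made so far inside $g_i$, and let $O=\{i:t_i>0\}$. Let $\alpha_i$ be the largest conditional probability, given the results so far, of forcing $g_i$ to $b$ with at most $T-t_i$ further tests. Then $\alpha_i=a(g_i)$ for $i\notin O$, and $\alpha_i=1$ if $g_i$ is already forced to $b$.

Suppose the next test lies in $g_j$, and let primes denote values after this test. Making this test and then continuing optimally is one of the options in the definition of $\alpha_j$. The other children are independent of its result. Therefore
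$$\mathbb E[\alpha_j']\le\alpha_j\qquad\text{and}\qquad\alpha_i'=\alpha_i\ \text{ for }i\ne j. \tag{4}$$

In each case we define a potential $\Phi\in[0,1]$ with two properties: it satisfies $\mathbb E[\Phi']\le\Phi$, and it equals $1$ when $g$ is forced to $b$. By induction on the remaining depth, the probability of forcing $g$ to $b$ from any node is then at most the potential at that node.

If $g$ is hard, take $\Phi=\prod_i\alpha_i$. Both properties follow at once, and the initial value is $\prod_i a(g_i)$. Every child is nonconstant and so needs at least one test to be forced. Hence $a(g)=0$ when $m>T$.

If $g$ is easy, take
$$\Phi=\max_{O\subseteq I\subseteq[m],\ |I|\le T}\Big(1-\prod_{i\in I}(1-\alpha_i)\Big).$$
This is well defined because $|O|\le T$. After the next test we have $O'=O\cup\{j\}$. A maximizing set $I'$ is then obtained by extending $O'$ with the untouched children of largest $a(g_i)$. This set does not depend on the result of the test, and it is also feasible before the test. By (4),
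$$\mathbb E[\Phi']=1-\big(1-\mathbb E[\alpha_j']\big)\prod_{i\in I'\setminus\{j\}}(1-\alpha_i)\le1-\prod_{i\in I'}(1-\alpha_i)\le\Phi .$$
If $g$ is forced to $b$, then some child in $O$ has $\alpha_i=1$, and so $\Phi=1$. The initial value of $\Phi$ is the claimed bound. ∎

A *$T$-pruning* of a formula is a set of nodes, possibly empty, that is closed under taking parents and contains at most $T$ children of each gate.

**Lemma 4.2.** *Every read-once formula $g$ has a $T$-pruning whose variables force $g$ to $b$ with probability at least $a(g)$.*

*Proof.* We induct on the formula. If $g$ is a variable, keep it.

If $g$ is an easy gate, keep $g$ and the prunings of its first $\min(m,T)$ children. If $g$ is hard and $m\le T$, keep $g$ and the prunings of all its children. The events that the pruned children are forced to $b$ are independent. By induction, the probability that $g$ is forced to $b$ is therefore at least the corresponding upper bound on $a(g)$ in Lemma 4.1.

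If $g$ is hard and $m>T$, then $a(g)=0$ and the empty pruning suffices. ∎

**Lemma 4.3.** *Let $f$ be a read-once formula of depth at most $h$, where $h\ge2$ and $n\ge2$. For every integer $T\ge1$:*

1. *Some set of at most $2T^h$ variables fails to force $f$ with probability at most $\Pr[\tau>T]$.*
2. *Under the uniform distribution, some set of at most $2\lceil2\log n\rceil T^{h-1}$ variables fails to force $f$ with probability at most $\Pr[\tau>T]+1/n$.*

*Proof.* Stopping the optimal tree after $T$ tests shows that $a(f)\ge\Pr[\tau\le T,\ f=b]$. Take the prunings of Lemma 4.2 for $b=0$ and for $b=1$, and let $S$ be the union of their variables. Each pruning has at most $T^h$ variables. Forcing $f$ to $0$ and forcing it to $1$ are disjoint events, so $S$ forces $f$ with probability at least $\Pr[\tau\le T]$. This proves the first part.

For the second part, call a gate a *bottom gate* if it is at distance $h-1$ from the root. All children of such a gate are variables. Let $\ell=\lceil2\log n\rceil$. The *prefix* of a bottom gate consists of its first $\ell$ variables, or of all its variables if it has fewer.

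A prefix fails to force its gate with probability at most $2^{-\ell}\le n^{-2}$. There are at most $n$ bottom gates. So with probability at least $1-1/n$, every bottom gate is forced by its prefix.

Obtain $S'$ from $S$ as follows. For each bottom gate in either pruning, replace its variables in $S$ by its prefix. On the event just described, $S'$ forces every bottom gate that $S$ forces, and it contains all the other variables of $S$. Forcing propagates from children to parents, so on this event $S'$ forces $f$ whenever $S$ does.

Finally, consider the bottom gates of one pruning together with its variables that are not under a bottom gate. These nodes form an antichain within distance $h-1$ of the root, so there are at most $T^{h-1}$ of them. Hence $|S'|\le2\ell T^{h-1}$. ∎

### 4.2 Upper Bounds

We now list these sets for budgets $T=1,2,4,\dots$ to obtain a single ordering.

**Lemma 4.4.** *Let $L\ge1$ and $q\ge1$. Suppose that for every integer $T\ge1$ some set $U_T$ of at most $LT^q$ variables fails to force $f$ with probability at most $\Pr[\tau>T]+1/n$. Then*
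$$\mathsf{na}\le10\,L^{1/q}n^{1-1/q}\cdot\mathsf{adap}.$$

*Proof.* Put $\Gamma=L^{1/q}n^{1-1/q}$. If $L>n$, then $\mathsf{na}\le n\le\Gamma$ and we are done. Otherwise $\Gamma\ge L$. Let $J\ge0$ be the largest integer with $L2^{Jq}\le n$.

Test $U_1,U_2,U_4,\dots,U_{2^J}$ in turn, skipping repeated variables, and then test the rest. Each stage is reached only if the preceding set fails to force $f$. Thus
$$\mathsf{na}\le L+\sum_{j=1}^JL2^{jq}\Big(\Pr[\tau>2^{j-1}]+\frac1n\Big)+n\Big(\Pr[\tau>2^J]+\frac1n\Big). \tag{5}$$
The terms containing $1/n$ sum to at most $3$.

For $j\le J$ we have $2^j\le(n/L)^{1/q}$, and so $L2^{jq}\le2^j\Gamma$. Also $\sum_{j\ge1}2^j\mathbf 1[\tau>2^{j-1}]\le4\tau$. The rest of the sum over $j$ is therefore at most $4\Gamma\,\mathbb E[\tau]$.

Lastly, $2^{J+1}>(n/L)^{1/q}$, so Markov's inequality gives $n\Pr[\tau>2^J]\le2\Gamma\,\mathbb E[\tau]$.

Substituting into (5) yields $\mathsf{na}\le\Gamma+3+6\Gamma\,\mathbb E[\tau]\le10\Gamma\,\mathbb E[\tau]$. ∎

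*Proof of the upper bounds in Theorem 1.2.* Combine Lemmas 4.3 and 4.4. For general distributions take $(L,q)=(2,h)$. For the uniform distribution take $(L,q)=(2\lceil2\log n\rceil,\,h-1)$. ∎

### 4.3 Lower Bounds

Both examples let an input choose one location among many through a sequence of selectors.

#### General product distributions

**Example.** Fix an integer $T\ge2$. Let $G_1$ be the AND of $T$ variables, each true with probability $1-1/T$. For $j\ge2$, take $T$ copies $G_{j-1}^{(1)},\dots,G_{j-1}^{(T)}$ on disjoint variables and $T$ new *selector* variables $s_1,\dots,s_T$. Define
$$G_j=\bigvee_{i=1}^T\big(s_i\wedge G_{j-1}^{(i)}\big)\ \text{ for even }j,\qquad G_j=\bigwedge_{i=1}^T\big(s_i\vee G_{j-1}^{(i)}\big)\ \text{ for odd }j.$$
Call branch $i$ *open* if $s_i$ does not determine its value. This means $s_i=1$ for even $j$ and $s_i=0$ for odd $j$. Choose the selector probabilities so that each branch is open with probability $1/T$.

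Each selector can be attached directly to the top gate of its copy, so $G_j$ has depth $j$. Let $f=G_h$. It contains $T^{h-1}$ copies of $G_1$, and $T^h\le n\le2T^h$.

**Analysis.** The adaptive strategy tests the $T$ selectors and recurses into the open branches. One branch is open in expectation, so the expected costs satisfy $c_1\le T$ and $c_j\le T+c_{j-1}$. Hence $\mathsf{adap}\le hT$.

Say that a copy of $G_1$ is *chosen* if, at each of the $h-1$ levels above it, its branch is the only open one among its siblings. At most one copy is chosen. Each copy is chosen with probability
$$\Big(\frac1T\Big(1-\frac1T\Big)^{T-1}\Big)^{h-1}\ge(eT)^{-(h-1)}. \tag{6}$$
Given such selector values, $f$ equals the chosen copy. With probability $(1-1/T)^T\ge1/4$, all variables of that copy are true. Flipping any one of them then changes $f$, so a forcing set must contain them all.

A set of at most $T^h/2$ variables fully contains at most half of the copies of $G_1$. By (6), it fails to force $f$ with probability at least $e^{-(h-1)}/8$. Fact 2.4 gives
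$$\frac{\mathsf{na}}{\mathsf{adap}}\ge\frac{T^{h-1}}{16\,h\,e^{h-1}}=\Omega(n^{1-1/h}).$$

#### The uniform distribution

**Example.** Let $T=2^r$. Replace each selector by $r$ uniform variables attached to the same gate, and delete all copies of $G_1$. A branch is now open if none of its $r$ selector variables determines its value. This again has probability $1/T$.

Now $G_2$ is an OR of $T$ terms of $r$ variables each. The formula $f=G_h$ has depth $h$ and contains $T^{h-1}$ such terms. It satisfies $rT^{h-1}\le n\le2rT^{h-1}$.

**Analysis.** Testing the selector variables of a branch until one closes it takes at most $2$ tests in expectation. The same recursion as before gives $\mathsf{adap}\le2hT$.

Call a term *chosen* if it is the only true term of its copy of $G_2$ and, at each higher level, its branch is the only open one. At most one term is chosen, and (6) is the probability that a given term is chosen. Flipping any variable of the chosen term changes $f$.

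A set of at most $rT^{h-1}/2$ variables fully contains at most half of the terms. It therefore fails to force $f$ with probability at least $e^{-(h-1)}/2$. Since $r=\Theta(\log n)$ for fixed $h$, Fact 2.4 gives
$$\frac{\mathsf{na}}{\mathsf{adap}}\ge\frac{rT^{h-2}}{8\,h\,e^{h-1}}=\Omega\big(n^{1-1/(h-1)}(\log n)^{1/(h-1)}\big).$$
This completes the proof of Theorem 1.2. ∎

## 5 Adaptivity Gaps for Read-Once Formulas of Unbounded Depth

The lower bounds of §4.3 lose a factor exponential in $h$. To prove Theorem 1.3, we use a formula of logarithmic depth in which this loss is only polynomial in the depth.

**Example.** Fix $d\ge2$ and let $r=\lceil\log d\rceil$. Take a complete binary tree of height $d$. Put one variable on each edge and a block of $r$ variables at each leaf, all uniform. Let $f=1$ if, for some leaf, all variables on its root-leaf path and in its block are true.

Equivalently, $f=F_d$, where $F_0$ is the AND of $r$ variables and
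$$F_j=(s\wedge F_{j-1})\vee(s'\wedge F_{j-1}').$$
Here $s$ and $s'$ are new variables, and $F_{j-1}$ and $F'_{j-1}$ are copies on disjoint variables. This formula is read-once, and $r2^d\le n\le3r2^d$. In particular, $d\le\log n$.

**Analysis.** The adaptive strategy tests $s$ and $s'$ and recurses below each true edge. Its expected costs satisfy $c_0\le2$ and $c_j\le2+c_{j-1}$. Hence
$$\mathsf{adap}\le2(d+1). \tag{7}$$

Let $q_j=\Pr[F_j=1]$. Then $q_0=2^{-r}$ lies in $(\frac1{2d},\frac1d]$, and
$$q_j=1-\Big(1-\frac{q_{j-1}}2\Big)^2=q_{j-1}\Big(1-\frac{q_{j-1}}4\Big).$$
The sequence is decreasing, so
$$q_d\ge q_0\Big(1-\frac{q_0}4\Big)^d\ge q_0\Big(1-\frac{dq_0}4\Big)\ge\frac34\,q_0 .$$

Fix a set $S$ of at most $r2^{d-1}$ variables. It fully contains at most $2^{d-1}$ leaf blocks. To force $f$ to $1$, it must contain the block of a leaf whose path and block are entirely true. A given leaf has a true path and block with probability $2^{-d}q_0$. So $S$ forces $f$ to $1$ with probability at most $q_0/2$.

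It follows that, with probability at least $q_d-q_0/2\ge q_0/4\ge\frac1{8d}$, we have $f=1$ while $S$ does not force $f$. By Fact 2.4,
$$\mathsf{na}\ge\frac{r2^{d-1}}{8d}\ge\frac{n}{48d}.$$
Dividing by (7) gives
$$\frac{\mathsf{na}}{\mathsf{adap}}\ge\frac{n}{96\,d(d+1)}=\Omega\Big(\frac{n}{\log^2n}\Big),$$
which proves Theorem 1.3. ∎
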